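# Asymptotically exact Josephson coupling between Thomas-Fermi condensates

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the Josephson coupling energy and plasma frequency of two three-dimensional condensates in the Thomas-Fermi limit of Gross-Pitaevskii theory. The relative error is proved to vanish uniformly, from opaque barriers down to barriers whose tunneling action $S$ is of order one. For large $S$ the result is in closed form, with no adjustable constant, and the energy is a cosine of the phase difference. At finite $S$ the same formula is multiplied by a universal function fixed by the saddle point of the trap. At given $S$, the coupling energy tends to a constant as the atom number $N$ grows, in contrast with the earlier estimate $N^{1/3}$, and the plasma frequency falls as $N^{-3/10}$.

---

Josephson oscillations of atomic condensates have been observed in several double-well geometries [1]. Zapata, Sols and Leggett [2] related the coupling energy $E_J$ to the capacitance of a medium whose dielectric constant is the condensate density. Using the one-dimensional WKB tail of Ref. [3] and an estimated junction area, they found $E_J\propto N^{1/3}e^{-S}/\tanh(S/2)$, up to an undetermined factor. Later treatments use two-mode models or numerical Bogoliubov spectra [4], instanton and one-dimensional WKB estimates [5], or planar barriers with a local density approximation [6]. On the rigorous side, the boundary layer of a Thomas-Fermi cloud is understood [7]. Tunneling has been controlled for very weak nonlinearity [8] and, at the level of the exponential rate, for distant wells at fixed interaction strength [9]. We know of no asymptotically exact coupling between three-dimensional Thomas-Fermi clouds.

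Here we derive that coupling from the Gross-Pitaevskii functional, without a two-mode ansatz. For atoms of mass $m$ and scattering length $a$, the result is

$$
E_J\simeq\Phi(S)\,\frac{FA}{4\pi^2a}\,e^{-S},\qquad 
\omega_{JP}^2\simeq\Phi(S)\,\frac{2FA}{\pi m\mathcal V}\,e^{-S}. \tag{1}
$$

Here $F$ is the trap force at the inner turning point, $\mathcal V$ is the Thomas-Fermi volume of one cloud, and $\simeq$ means that the ratio tends to one. The function $\Phi$ is universal and $\Phi(\infty)=1$. The area $A$ follows from a linear ordinary differential equation. For constant transverse frequencies it is

$$
A=\frac{2\pi\hbar}{m\,[\omega_x\omega_y\sinh(\omega_xt_b)\sinh(\omega_yt_b)]^{1/2}}, \tag{2}
$$

where $t_b$ is the classical time needed to cross the inverted barrier. These formulas determine the constant left open in Ref. [2] and correct its powers of $N$.

Write the trap as $E_0V(\mathbf r/R)$, with $E_0=m\omega_0^2R^2/2$, and set $a_0=(\hbar/m\omega_0)^{1/2}$ and $g=4\pi\hbar^2a/m$. We measure lengths in $R$, one-particle energies in $E_0$, densities in $E_0/g$ and total energies in $E_0^2R^3/g$. The grand-canonical functional is then

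$$
H[\Psi]=\int\Big(h^2|\nabla\Psi|^2+W|\Psi|^2+\tfrac12|\Psi|^4\Big),\qquad W=V-\mu,\quad h=(a_0/R)^2. \tag{3}
$$

With $\mathbf r=(\mathbf x,z)$, we take a fixed smooth potential $V=U(z)+Q(\mathbf x,z)$, even in $z$, with two properties.

* $U$ tends to infinity. Its only critical points are a nondegenerate maximum $U(0)=V_0$ and two minima where $U=0$.
* $Q$ and $\nabla_{\mathbf x}Q$ vanish on the axis, and $\nabla_{\mathbf x}^2Q$ lies between two positive multiples of the identity.

The quartic double well with harmonic transverse confinement is an example.

Let $\pm\ell$ be the inner roots of $U=\mu$, so that $F=|U'(\ell)|$ and $S=h^{-1}\int_{-\ell}^{\ell}(U-\mu)^{1/2}dz$. We allow any $\mu$ with $\mu_1\le\mu<V_0$ and $S\ge S_1$, where $\mu_1,S_1>0$ are arbitrary but fixed. Constants, including $c>0$ and those implied by $\lesssim$ and $\asymp$, are independent of $h$ and $\mu$. Thus $F\asymp\ell$, $V_0-\mu\asymp\ell^2$ and $S\asymp\ell^2/h$. We write $W_\pm=\max(\pm W,0)$.

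The Thomas-Fermi limit is $h\asymp(Na/a_0)^{-2/5}\to0$. The trap is dilated along with the clouds, at fixed frequencies. For small $h$, the functional has a unique positive minimizer $\psi$, which is smooth, even in $z$, and vanishes at infinity [10]. It satisfies

$$
-h^2\Delta\psi+W\psi+\psi^3=0. \tag{4}
$$

For any state $\psi Z$ of finite energy, integration by parts gives [11]

$$
\begin{aligned}
H[\psi Z]-H[\psi]&=h^2D[Z]+\tfrac12\int\psi^4(1-|Z|^2)^2,\\
h^2D[Z]\equiv h^2\!\int\psi^2|\nabla Z|^2&=\int\Big(h^2|\nabla(\psi Z)|^2+(W+\psi^2)|\psi Z|^2\Big).
\end{aligned}\tag{5}
$$

Fix a closed ball $B_1\subset\{V<\mu_1,\ z>0\}$ and its mirror image $B_2$, and let $Z_i$ be the mean of $Z$ over $B_i$. Following the electrostatic analogy of Ref. [2], define

$$
C=\inf\{D[Z]:Z_1-Z_2=1\},\qquad E_J=2h^2C. \tag{6}
$$

To define the area, let $z(t)$ solve $\ddot z=U'(z)/2$, starting from rest at $\ell$, and let $\tau$ be the time at which it first reaches $z=0$. The unit of time is $1/\omega_0$. Transverse deviations from this path are described by a $2\times2$ matrix $Y$:

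$$
\ddot Y=KY,\quad Y(0)=1,\quad\dot Y(0)=0,\qquad K=\tfrac12\nabla^2_{\mathbf x}Q(0,z(t)). \tag{7}
$$

We put

$$
A=\frac{\pi h}{[\det Y(\tau)\det\dot Y(\tau)]^{1/2}},\qquad C_*=\frac{FA}{\pi}e^{-S}\asymp h^{3/2}S^{1/2}e^{-S}. \tag{8}
$$

For constant $K$ one has $Y=\cosh(K^{1/2}t)$, which gives (2).

We shall prove three statements. The first two hold as $h\to0$, uniformly over the allowed $\mu$:

$$
C\simeq\Phi(S)\,C_*, \tag{9}
$$

$$
\omega_{JP}^2\simeq E_JE_C,\qquad E_C=2/\mathcal V. \tag{10}
$$

Here $\Phi$ is the positive continuous function given by Eq. (30), and $\omega_{JP}$ is the lowest nonzero frequency of the full Bogoliubov problem, in units of $E_0/\hbar$. Restoring units turns (9) and (10) into (1).

For the third statement, let $E(\chi)$ be the infimum of $H[\psi Z]-H[\psi]$ at fixed atom number and $\arg(Z_1/Z_2)=\chi$. If $S\to\infty$, however slowly compared with $1/h$, then uniformly in $\chi$

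$$
E(\chi)\simeq E_J(1-\cos\chi). \tag{11}
$$

To obtain uniformity it suffices to consider sequences along which $\mu$ converges and $S$ has a finite or infinite limit. We do so from now on.

We begin with bounds on the density. Call $u_1>0$ a supersolution if it makes the left side of (4) nonnegative. Call $u_2$ a subsolution if it makes that side nonpositive wherever $u_2>0$. If $\limsup u_2/u_1\le1$ on the boundary of a region and at infinity, then $u_2\le u_1$ inside. Otherwise, at a maximum of $u_2/u_1$,

$$
0\ge h^2\nabla\cdot[u_1^2\nabla(u_2/u_1)]\ge u_1u_2(u_2^2-u_1^2)>0 .
$$

In a ball $B$ of radius $d$, with radial coordinate $s$, compare $\psi$ with a multiple of $\sin(\pi s/d)/s$ and with the Keller-Osserman supersolution [12] $(\max_BW_-)^{1/2}+\sqrt8\,hd/(d^2-s^2)$. At the center this gives

$$
\psi^2\ge-\max_BW-\pi^2h^2/d^2,\qquad \psi\le(\max_BW_-)^{1/2}+\sqrt8\,h/d. \tag{12}
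$$

Taking $d=h^{2/3}$ shows that $\psi^2-W_-\to0$ uniformly on bounded sets.

Finer scales are needed near the saddle. Fix $0<\theta\le1$ so small that $2\theta h<V_0-\mu$, which is possible because $S\ge S_1$. Define $\Omega=\{W<\theta h,\ z>0\}$ and

$$
b=(2h/\theta)^{1/2}+\min(r,1),\qquad\lambda=(hb)^{2/3},\qquad d=\lambda/b. \tag{13}
$$

Then $h\le\lambda=h^2/d^2\le b^2$, and $|\nabla W|\lesssim b$ on bounded sets. We claim that

$$
h+W_-\lesssim\psi^2\lesssim\lambda+W_-\qquad\text{in }\Omega. \tag{14}
$$

Over any fixed multiple of $d$, the potential varies by $O(\lambda)$. Hence (12) gives the upper bound. It also gives $\psi^2\ge W_-/2$ at all "deep" points, by which we mean those with $W\le-k_1\lambda$ for a large constant $k_1$.

Every other point of $\Omega$ lies within $O(d)$ of a deep point. Indeed, such a point is far from the minima of $V$, so $|\nabla W|\gtrsim r$. If $r\ge k_2h^{1/2}$, a step of length $kd$ down the gradient lowers $W$ by at least $[ck-O(k^2k_2^{-4/3})]\lambda$. This suffices when first $k$ and then $k_2$ are taken large. If $r<k_2h^{1/2}$, then $W(0)\lesssim h$, and the axis point $z=kh^{1/2}$ is deep for large $k$.

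On a ball of radius $O(d)$ around both points, $|W|+\psi^2\lesssim h^2/d^2$. Harnack's inequality [13] therefore transfers the bound $\psi^2\gtrsim\lambda$ from the deep point to the original one. This proves (14).

We next quantify the rigidity of the phase inside one well. With $X=Z-Z_1$, we show that

$$
\int_\Omega|X|^2\lesssim D[Z]. \tag{15}
$$

Let $z_1<z_2$ be the positive roots of $U=\mu+\theta h$. Between them write $\mu+\theta h-U=n(z)P(z)$, with $P=(z^2-z_1^2)(z_2-z)$. By the assumptions on $U$, the functions $n$, $1/n$ and $n'$ are uniformly bounded. The substitution $\mathbf y=(Q/n)^{1/2}\mathbf x/|\mathbf x|$ is uniformly bi-Lipschitz and maps $\Omega$ onto the body $|\mathbf y|<\sqrt{P(z)}$. This body is convex, because $\sqrt P$ is the product of an increasing and a decreasing nonnegative concave function. It is uniformly bounded and contains a ball of fixed radius $3s_0$. By (14),

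$$
\psi^2\gtrsim\theta h-W=n(P-|\mathbf y|^2)\gtrsim\delta^2,
$$

where $\delta$ is the distance to the surface of the body.

On a ray that starts at the center of the ball and exits at $s=s_e$, convexity gives $\delta\gtrsim s_e-s$. Subtract from $Z$ its mean over $s<2s_0$, and multiply by a cutoff rising from 0 at $s_0$ to 1 at $2s_0$. The resulting function $v$ obeys Hardy's inequality $\int|v|^2ds\le4\int(s_e-s)^2|v'|^2ds$ on each ray. The Poincaré inequality controls the region $s<2s_0$. This proves (15) with some constant in place of $Z_1$, which is an inequality of Boas-Straube type [14]. Averaging over $B_1$ allows that constant to be replaced by $Z_1$.

The exterior of the cloud is controlled by an Agmon-type estimate [15], valid for any $X$:

$$
\int_{z>0}W_+\lambda^{-2}\psi^2|X|^2\lesssim D[X]+\int_\Omega|X|^2. \tag{16}
$$

To prove it, put $j=\lambda^{-1}\min\{1,(1+W/\lambda)_+\}$. The second identity in (5) holds on the half-space, by reflection. Applied to $jX$, it gives

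$$
\int Wj^2\psi^2|X|^2\le2h^2\!\int j^2\psi^2|\nabla X|^2+2h^2\!\int|\nabla j|^2\psi^2|X|^2 .
$$

Everywhere $hj\le1$. Outside $\Omega$ we have $2h^2|\nabla j|^2\le h^2j^2/b^2\le Wj^2/2$, so this part is absorbed on the left. On the part of $\Omega$ where $j\neq0$, we have $\psi^2\lesssim\lambda$ and $|W|j^2+h^2|\nabla j|^2\lesssim1/\lambda$. This proves (16).

Three consequences will be used:

$$
\int_{z>0}\frac{\psi^2|Z-Z_1|^2}{b^2}\lesssim D[Z],\qquad
\int_{z>0}\frac{\psi^2|Z-Z_1|^2}{\psi^2+W_+}\lesssim \frac{D[Z]}{h^{2/3}},\qquad
\int W_+\psi^2\lesssim h^{4/3}. \tag{17}
$$

Inside $\Omega$, the first two follow from (15) and $\psi^2\lesssim b^2$. Outside, they follow from (16), since there $b^{-2}\lesssim W/\lambda^2$ and $W^{-1}\lesssim h^{-2/3}W/\lambda^2$. The third is (16) with $X=1$. The same bounds hold in the other well.

We now find the density under the barrier when $S\to\infty$. Measure both lengths and $\psi$ in units of $\ell$. This divides $D$ and $C$ by $\ell^3$ and leaves (15) unchanged. It replaces $h$ by $\epsilon=h/\ell^2\asymp1/S$ and $W$ by $w+\epsilon q$, where

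$$
w(z)=\frac{U(\ell z)-\mu}{\ell^2},\qquad q=\frac{Q(h^{1/2}\boldsymbol\eta,\ell z)}{h},\qquad\boldsymbol\eta=\frac{\mathbf x}{\sqrt\epsilon}.
$$

Along our sequence $w$ converges smoothly, even if $\ell\to0$. It has a simple zero at $z=1$, with $F_1\equiv|w'(1)|=F/\ell\asymp1$. Moreover $q\ge c\eta^2$, and $q$ approaches its quadratic part uniformly for bounded $\eta$.

Hastings and McLeod [16] proved that $p''=sp+p^3$ has a positive decreasing solution with $p\simeq\sqrt{-s}$ as $s\to-\infty$ and $p\simeq\sqrt2\,\mathrm{Ai}(s)$ as $s\to+\infty$. Let $\zeta(z)$ be the Langer variable [17], the smooth decreasing solution of $\zeta\zeta'^2=w$ with $\zeta(1)=0$. For $-\frac12\le z\le z_*\equiv1+\epsilon^{3/5}$, set

$$
f_0(z)=(F_1/|\zeta'|)^{1/2}\epsilon^{1/3}\,p(\zeta/\epsilon^{2/3}). \tag{18}
$$

Differentiation gives $\epsilon^2f_0''=[w+O(\epsilon^2)+|\zeta'|^3f_0^2/F_1]f_0$. On compact subsets of $[-\frac12,1)$, the Airy asymptotics give

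$$
f_0^2\simeq\frac{F_1\epsilon}{2\pi\sqrt w}\exp\Big(-\frac2\epsilon\int_z^1\sqrt w\Big). \tag{19}
$$

Let $f(z)=f_0(z)+f_0(-z)$, with $f_0$ cut off smoothly between $-\frac14$ and $-\frac12$. The cutoff produces exponentially small relative errors. Since $|\zeta'(1)|^3=F_1$ and $|z-1|f_0^2\lesssim\epsilon^{6/5}$, we obtain

$$
\epsilon^2f''=[w+f^2+o(\epsilon)]f\qquad(|z|\le z_*). \tag{20}
$$

The transverse profile evolves along the barrier as in a diffusion problem. The classical time is singular at the turning point and does not respect the reflection at $z=0$. We replace it by the smooth even function

$$
t(z)=\frac2\epsilon\int_{|z|}^{z_*}\frac{dy}{f(y)^2}\int_0^yf^2,\qquad\epsilon(f^2t')'=-2f^2. \tag{21}
$$

For $z\ge0$ and $s=\zeta/\epsilon^{2/3}$, we have $|t'|\lesssim\epsilon^{-1/3}p(s)^{-2}\int_s^\infty p^2$. Hence $|t'|\lesssim\min\{\epsilon^{-1/3},(1-z)^{-1/2}\}$ for $z\le1$, and $|t'|\lesssim\epsilon^{-2/5}$ for $1\le z\le z_*$. At fixed $z\in(0,1)$, Eq. (19) gives $|t'|\simeq w^{-1/2}$. By dominated convergence, uniformly in $z$,

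$$
\epsilon t'^2\to0,\qquad t(z)-\int_{\min(|z|,1)}^1w^{-1/2}\to0. \tag{22}
$$

Thus $t(z)$ approaches the time in (7), and $t(0)\simeq\tau$.

Insert $f(z)\gamma(\boldsymbol\eta,t(z))$ into the left side of the rescaled Eq. (4). By (20)–(22), the result is $\epsilon f\mathcal N$, where

$$
\mathcal N=2\gamma_t-\Delta_\eta\gamma+q\gamma+\frac{f^2}{\epsilon}(\gamma^2-1)\gamma+o(1)\gamma+o(1)\gamma_{tt}. \tag{23}
$$

The $o(1)$ coefficients are uniform and independent of $\gamma$. The limiting problem is $2G_t=\Delta_\eta G-(\boldsymbol\eta\cdot K\boldsymbol\eta)G$, with $G=1$ at $t=0$. As in linear multidimensional tunneling [18], its solution is a Gaussian:

$$
G=(\det Y)^{-1/2}\exp\big(-\tfrac12\boldsymbol\eta\cdot\dot YY^{-1}\boldsymbol\eta\big),\qquad\int G(\boldsymbol\eta,\tau)^2d^2\eta=A/h. \tag{24}
$$

Since $Y^T\dot Y=\int_0^t(\dot Y^T\dot Y+Y^TKY)$ is positive for $t>0$, the matrix $Y$ is invertible and $\dot YY^{-1}$ is symmetric and positive. It follows that $0<G\le1$.

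We claim that the ratio $\Gamma=\psi/f$ satisfies, for every fixed $L$,

$$
\Gamma-G\to0\ \text{ uniformly for }\eta\le L,\ |z|\le z_*;\qquad\Gamma\lesssim e^{-c\eta}\ \text{ for }|z|\le\tfrac14. \tag{25}
$$

At $|z|=z_*$ we have $f^2\simeq-w\asymp\epsilon^{3/5}$. Equation (12) with radius $\epsilon^{2/3}$ shows that, on these planes, $\Gamma\le1+o(1)$ for all $\eta$ and $\Gamma\to1$ for bounded $\eta$. Three comparisons now prove (25).

First, $\gamma=2e^t$ has $\mathcal N>0$. So $\Gamma$ is bounded by a constant $k_0\ge1$ in the whole slab $|z|\le z_*$.

Second, $f^2/\epsilon\to0$ for $|z|\le\frac12$. In that region take $\gamma=k_0\exp[(t-t_1)(k-\langle\eta\rangle)]$, with $t_1=t(\frac12)$ and $\langle\eta\rangle=(1+\eta^2)^{1/2}$. Then

$$
\mathcal N/\gamma\ge2(k-\langle\eta\rangle)-(t-t_1)^2+c\eta^2-o(1)(k^2+\langle\eta\rangle^2),
$$

which is positive for a large fixed $k$. Sums of supersolutions are supersolutions, so we may add $\alpha e^t$ to secure the comparison at infinity and then let $\alpha\downarrow0$. This gives the exponential bound in (25).

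Third, fix $\alpha>0$ and take $\gamma_\pm=G\pm\alpha(1+\eta^2)e^{3t}$ on $\eta\le L$, enlarging $L$ until $\alpha L^2\ge k_0$. These functions enclose $\Gamma$ on the boundary of the cylinder. The linear terms of $\pm\mathcal N$ add up to at least $2\alpha-o(1)$. The nonlinear term has the favorable sign wherever $\gamma_->0$, because $\gamma_-<1$. It also has the favorable sign for $\gamma_+$ when $t$ is below a fixed small value, because then $\gamma_+\ge1$. For larger $t$, Eq. (22) keeps $|z|$ away from 1, and $f^2/\epsilon\to0$. Hence $\gamma_-\le\Gamma\le\gamma_+$ for small $\epsilon$. Since $\alpha$ is arbitrary, (25) follows.

With this density we can show that the two variational bounds of Ref. [2] meet. Near $z=0$, Eq. (19) gives $f\simeq2f_0(0)\cosh(\sqrt{w(0)}\,z/\epsilon)$ for bounded $z/\epsilon$. Also $f\gtrsim f_0(0)e^{c|z|/\epsilon}$ for $|z|\le\frac14$. Therefore

$$
J\equiv\int_{-1/4}^{1/4}\frac{dz}{f^2}\simeq\frac{\pi e^S}{F_1}, \tag{26}
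$$

and the probability density $f^{-2}/J$ concentrates at $z=0$.

For the upper bound, let $\varphi(z)$ be odd, with $\varphi'=2/(Jf^2)$ for $|z|<\frac14$ and $\varphi=\pm1$ outside. By (24)–(26),

$$
D[\varphi]=\frac{4\epsilon}{J}\int\frac{dz}{Jf^2}\int\Gamma^2d^2\eta\simeq\frac{4\epsilon A}{hJ}\simeq\frac{4C_*}{\ell^3}.
$$

For the lower bound, keep only $\partial_zZ$ and apply the Schwarz inequality on each line parallel to the axis. For any $Z$,

$$
[1+o(1)]\,J\,D[Z]\ge\int_{\eta\le L}G(\boldsymbol\eta,\tau)^2\,\big|Z(\mathbf x,\tfrac14)-Z(\mathbf x,-\tfrac14)\big|^2d^2x. \tag{27}
$$

It remains to connect these end values to the wells. Continue each line from $z=\frac14$ to $z_*$. Along it $\psi\gtrsim f(\frac14)$ by (25), and its last segment, of length $\epsilon^{3/5}/2$, lies in $\Omega$. Integrating $\partial_zZ$ from that segment and using (15), we find

$$
\int_{\eta\le L}|Z(\mathbf x,\tfrac14)-Z_1|^2d^2x\lesssim\big[\epsilon^{-3/5}+f(\tfrac14)^{-2}\big]D[Z]=o(J)\,D[Z].
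$$

The same holds on the other side. By the triangle inequality, the difference in (27) may be replaced by $Z_1-Z_2$. Letting $L\to\infty$ after $\epsilon\to0$ reproduces the upper bound. In the original units, $C\simeq C_*$ whenever $S\to\infty$.

We can now prove the cosine law (11), working again in the original units. If the excess energy (5) is $O(h^2C)$, then $\nabla Z$ and $|Z|-1$ tend to zero in $L^2(B_i)$, so $|Z_i|\to1$. The lower bound on $E(\chi)$ then follows from

$$
D[Z]\ge C|Z_1-Z_2|^2\ge2C|Z_1Z_2|(1-\cos\chi).
$$

For the upper bound take $Z=\kappa[\cos(\chi/2)+i\varphi\sin(\chi/2)]$, with $\varphi$ as above and $\kappa$ chosen to preserve the atom number. The exponential growth of $f$ gives $1-|\varphi|\lesssim\epsilon/(Jf^2)$. Together with (25), this yields

$$
\psi^2(1-\varphi^2)\lesssim h/J,\qquad\int\psi^2(1-\varphi^2)\lesssim hC .
$$

Hence $\kappa^2-1\lesssim hC\sin^2(\chi/2)$, and the quartic term in (5) is at most of order $h^2C(C+1/J)\sin^4(\chi/2)$. It is negligible beside $h^2D[Z]\simeq2h^2C(1-\cos\chi)$, which proves (11).

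We turn to low barriers, where $S$ has a finite limit and the WKB approximation does not apply. Now $\ell\to0$. Near the saddle, in principal axes, $V\approx V_0+\beta(\alpha_1^2x_1^2+\alpha_2^2x_2^2-z^2)$. Measure lengths in $(h^2/\beta)^{1/4}$, and measure $W$ and $\psi^2$ in $h\beta^{1/2}$. By (12) and elliptic estimates, a subsequence of the ground states converges locally in $C^2$ to a nonzero, and hence positive, solution of

$$
-\Delta u+\Big(\frac{2S}{\pi}+\alpha_1^2x_1^2+\alpha_2^2x_2^2-z^2\Big)u+u^3=0\quad\text{in }\mathbb R^3. \tag{28}
$$

This positive solution is unique, with no condition at infinity. Given two, put $\sigma=u_1^2-u_2^2$ and $\mathbf v=\nabla\ln(u_1/u_2)$. As in Ref. [19], multiply $\Delta u_1/u_1-\Delta u_2/u_2=\sigma$ by $\sigma$, here with a cutoff $\xi^4$, and integrate:

$$
\int\xi^4\sigma^2+\int\xi^4(u_1^2+u_2^2)|\mathbf v|^2=-4\int\xi^3\sigma\,\mathbf v\cdot\nabla\xi .
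$$

Since $|\sigma|\le u_1^2+u_2^2$, this implies $\int\xi^4\sigma^2\le4\int\xi^2|\sigma||\nabla\xi|^2$, and therefore $\int\xi^4\sigma^2\le16\int|\nabla\xi|^4$. Let $\xi$ fall from 1 at $r=L$ to 0 at $r=2L$. In three dimensions the last integral is $O(1/L)$, so $\sigma=0$.

Define the capacitance of the saddle by

$$
\mathcal C(S)=\inf\int u^2|\nabla Z|^2, \tag{29}
$$

where $Z$ is Lipschitz and equals $\pm\frac12$ for sufficiently large $\pm z$. We show that the rescaled $C$ tends to $\mathcal C$.

In any fixed slab $|z|\le L$, the rescaled $\psi$ is bounded by (12), and $W\ge c|\mathbf x|^2$ for large $|\mathbf x|$. Comparison on unit balls with multiples of $\sinh(ks)/s$, where $k\asymp|\mathbf x|$, gives $\psi\lesssim e^{-c|\mathbf x|}$ in the slab. Dominated convergence applies to each trial function in (29), so $\limsup C\le\mathcal C$.

Conversely, take near-minimizers of (6) with $Z_1=-Z_2=\frac12$. The first bound in (17) becomes

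$$
\int\frac{\psi^2|Z-\frac12\operatorname{sgn}z|^2}{1+r^2}\lesssim D[Z].
$$

They therefore have a weak local $H^1$ limit $\tilde Z$ with $\int u^2|\nabla\tilde Z|^2\le\liminf C$. This limit obeys the displayed bound, with $u$ on the left and $\liminf C$ on the right.

Let $Z^0=\max(-\frac12,\min(z,\frac12))$, and let $\xi$ be the cutoff above. Because $|\nabla\xi|^2\lesssim(1+r^2)^{-1}$, the gradient of $Z^0+\xi(\tilde Z-Z^0)$ tends to $\nabla\tilde Z$ in $L^2(u^2d^3r)$ as $L\to\infty$. After its compactly supported part is smoothed, this function is admissible in (29). Thus $\mathcal C\le\liminf C$. Moreover $\mathcal C>0$, since otherwise $\tilde Z$ would be both constant and equal to $\frac12\operatorname{sgn}z$.

Evaluating (8) for the parabolic saddle, where $\tau=\pi/(2\sqrt\beta)$, we conclude that $C/C_*$ tends to

$$
\Phi(S)=\frac{\mathcal C(S)\,e^{S}}{4}\left[\frac{\pi\alpha_1\alpha_2\sinh(\pi\alpha_1)\sinh(\pi\alpha_2)}{2S}\right]^{1/2}. \tag{30}
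$$

This function depends on the trap only through the two frequency ratios $\alpha_i$ at the saddle.

Finally, take any sequence $S_n\to S\in(0,\infty]$, and choose $h_n\to0$ so that $|C/C_*-\Phi(S_n)|<1/n$ at action $S_n$. Applying the two limits just proved to this sequence shows that $\Phi$ is continuous and that $\Phi(\infty)=1$. This completes the proof of (9).

We now derive the plasma frequency. Let $L_-=-h^2\Delta+W+\psi^2\ge0$ and $L_+=L_-+2\psi^2$. The squared Bogoliubov frequencies are the eigenvalues of $L_+L_-$. They are the min-max values of

$$
\frac{h^2D[Z]}{\|\psi Z\|_*^2},\qquad\|v\|_*^2\equiv\langle v,L_+^{-1}v\rangle=\sup_\phi\big[2\langle v,\phi\rangle-\langle\phi,L_+\phi\rangle\big], \tag{31}
$$

over real $Z$. The lowest value is zero and belongs to the global phase.

Since $L_-\ge0$ and $L_-\ge W$, we have $L_-\ge\alpha W$ for $0<\alpha<1$. By (14), $W_-\le k\psi^2$ for some constant $k$. Hence

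$$
L_+\ge(2-k\alpha)\psi^2+\alpha W_+ . \tag{32}
$$

Let $\psi_o=\psi\operatorname{sgn}z$. For small $\alpha$, Eq. (32) and the last bound in (17) give

$$
\|\psi_o\|_*^2\le\frac{\operatorname{vol}\{W<h^{1/2}\}}{2-k\alpha}+O(h^{1/3}/\alpha).
$$

In the other direction, take in (31) a fixed smooth $\phi$ supported inside the limiting clouds. The bracket tends to $\int(2W_-^{1/2}\phi\operatorname{sgn}z-2W_-\phi^2)$, whose supremum is $\mathcal V$. Thus $\|\psi_o\|_*^2\simeq\mathcal V$.

If $Z_1+Z_2=0$, then (32) and the second bound in (17) give

$$
\|\psi Z-Z_1\psi_o\|_*^2\lesssim h^{-2/3}D[Z]=o(1)\,D[Z]/C, \tag{33}
$$

because $C\lesssim h^{3/2}$. Since $4CZ_1^2\le D[Z]$, the quotient (31) is at least $[1-o(1)]\,4h^2C/\mathcal V$ on this subspace of codimension one.

For the matching upper bound, take a real near-minimizer $Z$ of (6). It can be chosen odd, because antisymmetrization does not raise $D$. By (33), $\|\psi Z\|_*^2\simeq\mathcal V/4$. Parity makes $Z$ orthogonal to the constants in both quadratic forms. On their span the quotient is therefore at most $[1+o(1)]\,4h^2C/\mathcal V$. The min-max principle now gives (10).

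Imposing $Z_1=Z_2=0$ in (33) also shows that the next squared frequency is $\gtrsim h^{8/3}$, whereas $\omega_{JP}^2\lesssim h^{7/2}$. The Josephson mode thus separates from all higher excitations even when $S$ is of order one.

In physical units, Eqs. (8)–(10) imply, for small $h$ and throughout the allowed range of barriers,

$$
E_J\asymp\hbar\omega_0\frac{a_0}{a}\,S^{1/2}e^{-S},\qquad
\omega_{JP}\asymp\omega_0\Big(\frac{Na}{a_0}\Big)^{-3/10}S^{1/4}e^{-S/2}. \tag{34}
$$

At fixed $a/a_0$, the powers of $N$ that multiply the exponentials compare as follows.

| | Ref. [2] | This work, fixed $\mu/V_0$ | This work, fixed $S$ |
|---|---|---|---|
| $E_J$ | $N^{1/3}$ | $N^{1/5}$ | $N^{0}$ |
| $\omega_{JP}$ | $N^{-2/15}$ | $N^{-1/5}$ | $N^{-3/10}$ |
| $E_J/E_C$ | $N^{14/15}$ | $N^{4/5}$ | $N^{3/5}$ |

The differences have two sources. The area in Ref. [2], of order $a_0^{4/3}R^{2/3}$, is set by the boundary layer at the surface of the cloud. The capacitance, however, is decided in the middle of the barrier, where by (25) the profile has narrowed to an area of order $a_0^2$. In addition, at fixed $S$ the turning point lies within $O(a_0)$ of the saddle, so $F$ is of order $m\omega_0^2a_0$ instead of $m\omega_0^2R$.

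The correction also bears on damping. In Ref. [2] the ratio of supercurrent to normal current is $(E_J/E_C)^{1/2}/\hbar G_n$, and the low-barrier normal conductance $G_n$ is estimated to be independent of $N$. If that estimate is retained, the ratio grows at fixed $S$ and temperature as $N^{3/10}$ instead of $N^{7/15}$. This remark inherits the heuristic status of $G_n$ and is not among the statements proved here.

To summarize, we have obtained the leading asymptotics, constants included, of the coupling energy and the lowest Bogoliubov frequency of a symmetric three-dimensional junction between Thomas-Fermi condensates. For large tunneling action the result is explicit and the energy-phase relation is a cosine. For finite action the coupling is given by the universal saddle problem (28)–(29), which we have shown to be well posed but have not evaluated numerically. The results hold within zero-temperature Gross-Pitaevskii theory, and no rate of convergence is claimed.

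---

[1] M. Albiez *et al.*, Phys. Rev. Lett. **95**, 010402 (2005); S. Levy *et al.*, Nature **449**, 579 (2007); L. J. LeBlanc *et al.*, Phys. Rev. Lett. **106**, 025302 (2011).

[2] I. Zapata, F. Sols and A. J. Leggett, Phys. Rev. A **57**, R28 (1998), cond-mat/9707143.

[3] F. Dalfovo, L. Pitaevskii and S. Stringari, Phys. Rev. A **54**, 4213 (1996).

[4] A. Smerzi *et al.*, Phys. Rev. Lett. **79**, 4950 (1997); D. Ananikian and T. Bergeman, Phys. Rev. A **73**, 013604 (2006); A. Burchianti, C. Fort and M. Modugno, arXiv:1607.02908.

[5] Y. Zhang and H. J. W. Müller-Kirsten, cond-mat/0110054; R. Vosk and E. Altman, arXiv:1104.2063.

[6] F. Meier and W. Zwerger, Phys. Rev. A **64**, 033610 (2001); M. Zaccanti and W. Zwerger, arXiv:1907.08052.

[7] C. Gallo and D. Pelinovsky, arXiv:0911.3913; G. Karali and C. Sourdis, arXiv:1205.5997.

[8] R. Fukuizumi and A. Sacchetti, arXiv:1104.1511.

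[9] A. Olgiati and N. Rougerie, arXiv:2004.14729. For the corresponding many-body problem, see A. Olgiati, N. Rougerie and D. Spehner, arXiv:2101.08690.

[10] E. H. Lieb, R. Seiringer and J. Yngvason, Phys. Rev. A **61**, 043602 (2000).

[11] L. Lassoued and P. Mironescu, J. Anal. Math. **77**, 1 (1999).

[12] J. B. Keller, Commun. Pure Appl. Math. **10**, 503 (1957); R. Osserman, Pacific J. Math. **7**, 1641 (1957).

[13] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order* (Springer, Berlin, 1983), Theorem 8.20. For a positive solution of $\Delta u=\mathcal Uu$ in a ball of radius $4d$, the ratio $\sup u/\inf u$ over the concentric ball of radius $d$ is bounded in terms of $d^2\sup|\mathcal U|$.

[14] H. P. Boas and E. J. Straube, Proc. Amer. Math. Soc. **103**, 172 (1988).

[15] S. Agmon, *Lectures on Exponential Decay of Solutions of Second-Order Elliptic Equations* (Princeton University Press, 1982).

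[16] S. P. Hastings and J. B. McLeod, Arch. Ration. Mech. Anal. **73**, 31 (1980). Their function is $p/\sqrt2$.

[17] F. W. J. Olver, *Asymptotics and Special Functions* (Academic, New York, 1974), Chap. 11.

[18] T. Banks, C. M. Bender and T. T. Wu, Phys. Rev. D **8**, 3346 (1973); B. Helffer and J. Sjöstrand, Commun. Partial Differ. Equ. **9**, 337 (1984). Capacities are used to find small eigenvalues of linear diffusion operators in A. Bovier, V. Gayrard and M. Klein, J. Eur. Math. Soc. **7**, 69 (2005).

[19] H. Brezis and L. Oswald, Nonlinear Anal. **10**, 55 (1986).
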